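\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rem}[lem]{Remark}
\theoremstyle{definition}
\newtheorem{qstn}{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\ain}{\operatorname{in}}
\newcommand{\aout}{\operatorname{out}}

\title{Missing periods of polynomial automorphisms of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all loxodromic polynomial automorphisms of $\CC^2$ that lack a periodic orbit of some period. This is the analogue for H\'enon maps and their compositions of Baker's theorem on polynomials in one variable. Every period $n\geq5$ occurs for every such map. Period $3$ is missing for three explicit maps, period $4$ for three others, and period $2$ for an explicit list of families. We also give an exponential lower bound, independent of the map and of its degree, for the number of distinct points of period $n$.
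\end{abstract}

\section{Introduction}

Let $f$ be a map from a set to itself. A point $P$ has \emph{period} $n$ if $n$ is the least positive integer with $f^n(P)=P$. We write $\Per_n(f)$ for the set of such points, and we say that the period $n$ is \emph{missing} for $f$ if $\Per_n(f)$ is empty. For an algebraic map over $\CC$, the solutions of $f^n(P)=P$ are usually easy to count with multiplicity. This count does not show that $\Per_n(f)$ is nonempty, because all the solutions may be multiple ones located at points of smaller period.

In dimension one the missing periods are completely known. Baker~\cite{Baker} proved that a complex polynomial of degree at least $2$ has points of every period, except that period $2$ is missing for the conjugates of $z^2-z$. He also showed that a rational function of degree $d\geq2$ can miss the period $n$ only if $(n,d)$ is one of $(2,2)$, $(2,3)$, $(2,4)$, $(3,2)$. Kisaka~\cite{Kisaka} listed the functions for which this happens.

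In this paper we solve the same problem for polynomial automorphisms of $\CC^2$. Such an automorphism is \emph{loxodromic} if it is not conjugate to an affine or a triangular map. By Friedland and Milnor~\cite{FM}, it is then conjugate to a composition of \emph{H\'enon maps}
\[
(x,y)\mapsto(y,\ p(y)-\delta x),\qquad \deg p\geq2,\quad\delta\neq0 .
\]
If this composition has degree $d$, then its $n$-th iterate has $d^n$ fixed points counted with multiplicity~\cite{FM}. Bedford, Lyubich and Smillie~\cite{BLS} proved that $\#\Per_n(f)$ is asymptotic to $d^n$, so each single map misses only finitely many periods. Their theorem does not say which ones, and the point from which all periods occur depends on the map. We know of no earlier bound that is independent of the map. Our main result gives the full list.

\begin{thm}\label{thm:main}
Let $f$ be a loxodromic polynomial automorphism of $\CC^2$. Then $f$ has a point of period $n$ for every $n\geq5$. Moreover, a period $n$ is missing for $f$ if and only if $f$ is conjugate to one of the maps listed for $n$ in Table~\ref{table:missing}.
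\end{thm}

For example, $(y,\,y^2+\frac34+x)$ has no point of period $3$, and $(y,\,y^2-x)$ has no point of period $4$. The table shows that no map misses two periods, and that a map whose Jacobian determinant does not have absolute value $1$ has points of every period $n\geq3$ (Corollary~\ref{cor:one}).

The same method shows that most of the possible collisions of periodic orbits cannot happen at once.

\begin{thm}\label{thm:count}
Let $f$ be a loxodromic polynomial automorphism of $\CC^2$ and let $n\geq20$. Then $\#\Per_n(f)\geq2^{\lfloor n/20\rfloor-1}$.
\end{thm}

In one variable, the multiplicity of a periodic point is controlled by Fatou's theorem that each cycle of parabolic petals attracts a critical point. An automorphism has no critical points, and our proof does not estimate multiplicities at all. We regard a fixed point of $f^n$ as a cyclic sequence of numbers. If its period is smaller than $n$, then a suitable Fourier coefficient $w$ of this sequence vanishes. So if $n$ is missing, the sum of $w\psi$ over all the fixed points, taken with multiplicity, is zero for every polynomial $\psi$. This sum is a trace, and for monomials $\psi$ of small degree a homogeneity argument computes it exactly. One of these traces is nonzero, except in a few cases that can be solved by hand.

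The bound in Theorem~\ref{thm:count} falls far short of the expected order of magnitude.

\begin{qstn}
Does $d^{-n}\#\Per_n(f)$ tend to $1$ uniformly over all compositions of H\'enon maps of a given degree $d$?
\end{qstn}

We mention some related work. Adding the coordinates along an orbit is a standard way to study periodic points of small period; see Morton~\cite{Morton} for quadratic polynomials and Endler and Gallas~\cite{EG} for the quadratic H\'enon map. The orbits of period at most $4$ of the latter map have often been computed, so individual entries of Table~\ref{table:missing} may well have been noticed before. Counting distinct solutions by the rank of a trace form goes back to Hermite (see~\cite[Ch.~2, \S5]{CLO}). Multidimensional Newton identities for systems like ours are due to Aizenberg and Kytmanov~\cite{AK}; we derive the few cases we need directly. Formal and true periods of H\'enon maps also enter the recent work of Cantat and Dujardin~\cite{CD} on multiplier rigidity.

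\section{Background}

We call a polynomial of degree $d$ \emph{centered} if its coefficient of degree $d-1$ is zero. By~\cite[Theorem~2.6]{FM}, every loxodromic automorphism is conjugate to a map in the \emph{normal form}
\begin{equation}\label{eq:normal}
f=h_{m-1}\circ\cdots\circ h_0,\qquad h_i(x,y)=(y,\ p_i(y)-\delta_ix),
\end{equation}
where $m\geq1$, each $\delta_i$ is nonzero, and each $p_i$ is monic and centered of degree $d_i\geq2$. From now on $f$ is in this form. We extend $p_i$, $d_i$ and $\delta_i$ to all $i\in\ZZ$ with period $m$. When $m=1$ we omit their indices.

Fix $n\geq2$ and put $N=mn$. A point $(y_{-1},y_0)$ determines a sequence $(y_i)_{i\in\ZZ}$ by the rule $h_i(y_{i-1},y_i)=(y_i,y_{i+1})$, and $f$ shifts this sequence by $m$ places. The fixed points of $f^n$ therefore correspond bijectively to the solutions of
\begin{equation}\label{eq:cyclic}
p_i(y_i)=y_{i+1}+\delta_iy_{i-1},\qquad i\in\ZZ/N\ZZ .
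\end{equation}
We call the elements of $\ZZ/N\ZZ$ \emph{sites}. The system \eqref{eq:cyclic} is a special case of
\begin{equation}\label{eq:general}
F_i:=p_i(y_i)-\sum_{j\neq i}b_{ij}y_j=0,\qquad i\in\ZZ/N\ZZ .
\end{equation}
If $N\geq3$, the only nonzero \emph{couplings} $b_{ij}$ in \eqref{eq:cyclic} are $b_{i,i+1}=1$ and $b_{i,i-1}=\delta_i$. In particular
\begin{equation}\label{eq:mutual}
b_{i,i+1}\,b_{i+1,i}=\delta_{i+1}\neq0 .
\end{equation}
If $N=2$, then $m=1$, $n=2$ and $b_{01}=b_{10}=1+\delta$.

Let the coefficients of \eqref{eq:general} lie in a commutative $\QQ$-algebra $R$. Each $F_i$ is $y_i^{d_i}$ plus terms of smaller total degree. By induction on the degree, the products $\prod y_i^{e_i}F_i^{k_i}$ with $0\leq e_i<d_i$ and $k_i\geq0$ form an $R$-basis of $R[y]$. Hence $A=R[y]/(F_i)_i$ is free of rank $D=\prod d_i$, with basis the monomials $y^e=\prod y_i^{e_i}$ for $0\leq e_i<d_i$. For $\varphi\in R[y]$ we define the \emph{normalized trace}
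\[
\tau(\varphi)=\frac1D\operatorname{Tr}(\text{multiplication by $\varphi$ on }A).
\]
It commutes with specialization of the coefficients. If $R=\CC$, then
\begin{equation}\label{eq:sum}
\tau(\varphi)=\frac1D\sum_P\mu(P)\varphi(P),
\end{equation}
where $P$ runs over the solutions and $\mu(P)$ is the multiplicity of $P$ (see~\cite[Ch.~4, \S2]{CLO}).

For a site $i$ and a primitive $n$-th root of unity $\zeta$, put
\[
w_{i,\zeta}=\sum_{j=0}^{n-1}\zeta^jy_{i+jm}.
\]

\begin{lem}\label{lem:fourier}
A solution of \eqref{eq:cyclic} at which $w_{i,\zeta}\neq0$ corresponds to a point of period $n$. In particular, if $\tau(w_{i,\zeta}\psi)\neq0$ for some polynomial $\psi$, then $\Per_n(f)$ is nonempty.
\end{lem}

\begin{proof}
If the period is a proper divisor $n'$ of $n$, then shifting $j$ by $n'$ gives $w_{i,\zeta}=\zeta^{n'}w_{i,\zeta}$. Since $\zeta^{n'}\neq1$, we get $w_{i,\zeta}=0$. The second assertion follows from \eqref{eq:sum}.
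\end{proof}

\section{Trace formulas}

In this section we work with the general system \eqref{eq:general}. Write
\[
p_i(y)=y^{d_i}+\sum_{k=2}^{d_i}c_{ik}y^{d_i-k},
\]
and regard the $c_{ik}$ and $b_{ij}$ as indeterminates. Then each $\tau(y^e)$ is a polynomial in them with rational coefficients.

To a monomial $\prod b_{ij}^{\alpha_{ij}}\prod c_{ik}^{\gamma_{ik}}$ we attach the directed graph on the sites that has $\alpha_{ij}$ \emph{arrows} from $i$ to $j$. This graph has no loops. We write $\ain(l)$ and $\aout(l)$ for the numbers of arrows ending and starting at $l$, and we put $r_l=\sum_kk\gamma_{lk}$. Since $p_l$ is centered, $r_l$ is never equal to $1$.

\begin{lem}\label{lem:balance}
Every monomial that occurs in $\tau(y^e)$ satisfies
\begin{equation}\label{eq:balance}
e_l+\ain(l)=d_l\aout(l)+r_l\qquad\text{for all sites }l.
\end{equation}
Consequently
\begin{equation}\label{eq:total}
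\sum_le_l=\sum_l(d_l-1)\aout(l)+\sum_lr_l .
\end{equation}
\end{lem}

\begin{proof}
Let $(\epsilon_l)$ be the standard basis of $\ZZ^N$. Give $y_i$ the weight $\epsilon_i$, give $c_{ik}$ the weight $k\epsilon_i$, and give $b_{ij}$ the weight $d_i\epsilon_i-\epsilon_j$. Each $F_i$ is homogeneous, so $A$ is a graded free module with a homogeneous basis. The diagonal entries of multiplication by $y^e$ therefore have weight $e$. Comparing the coefficients of $\epsilon_l$ gives \eqref{eq:balance}, and summing over $l$ gives \eqref{eq:total}.
\end{proof}

The terms without arrows are found by setting all the couplings equal to zero. The equations then separate, and the result is $\prod_ls_{e_l}(p_l)$. Here $s_a(p)$ is the average of the $a$-th powers of the roots of $p$, counted with multiplicity. Note that $s_1(p_l)=0$. We need one further coefficient.

\begin{lem}\label{lem:pair}
For $i\neq j$, the coefficient of $b_{ij}b_{ji}$ in $\tau(y_i^{d_i-1}y_j^{d_j-1})$ is $1-1/(d_id_j)$.
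\end{lem}

\begin{proof}
Give $b_{ij}$ and $b_{ji}$ nonzero values and set all other coefficients equal to zero. The sites other than $i,j$ split off and do not affect the normalized trace. There remain the equations $y_i^{d_i}=b_{ij}y_j$ and $y_j^{d_j}=b_{ji}y_i$. They have $d_id_j$ distinct solutions, one of which is the origin. At each of the others, $y_i^{d_i-1}y_j^{d_j-1}=b_{ij}b_{ji}$. Now apply \eqref{eq:sum}.
\end{proof}

\begin{prop}\label{prop:low}
Let $i\neq j$ be sites.
\begin{enumerate}
\item If $0\leq a\leq d_i$, then $\tau(y_i^a)=s_a(p_i)$. In particular $\tau(y_i)=0$.
\item If $0\leq a\leq d_i-1$, then
\[
\tau(y_i^ay_j)=\begin{cases}\left(1-\frac1{2d_i}\right)b_{ij}b_{ji}&\text{if $a=d_i-1$ and $d_j=2$,}\\0&\text{otherwise.}\end{cases}
\]
\end{enumerate}
\end{prop}

\begin{proof}
Write the monomial as $y_i^ay_j^\theta$, with $\theta\in\{0,1\}$ and $a\leq d_i-\theta$. The terms without arrows contribute $s_a(p_i)$ if $\theta=0$, and $0$ if $\theta=1$.

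Consider a term with at least one arrow. Put $k=\aout(i)$ and $t=\ain(i)$. Let $K$ be the number of arrows that do not start at $i$, so that $t\leq K$, and let $r=\sum_{l\neq i}r_l$. Summing \eqref{eq:balance} over $l\neq i$ gives $\theta+k+K-t\geq2K+r$, that is,
\begin{equation}\label{eq:outer}
k+\theta\geq K+t+r\geq2t .
\end{equation}
At the site $i$ we then have
\[
d_ik\leq a+t\leq d_i-\theta+\frac{k+\theta}2 .
\]
Thus $(d_i-\frac12)k\leq d_i$, and so $k\leq1$. There are three cases.

Suppose $k=0$. Then \eqref{eq:outer} gives $K\leq1$, so there is exactly one arrow. Its source $l\neq i$ has $e_l\leq1$ and $\ain(l)=0$, contradicting \eqref{eq:balance}.

Suppose $k=1$ and $\theta=0$. Then $K+r\leq1$, so $r=0$ and $K\leq1$. Let $l$ be the target of the arrow from $i$. By \eqref{eq:balance}, $\ain(l)=d_l\aout(l)$, so $l$ emits an arrow and receives at least two. This requires three arrows, whereas $k+K\leq2$.

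Suppose $k=1$ and $\theta=1$. Since $d_i\leq a+t$, we have $t\geq1$. Then \eqref{eq:outer} gives $K=t=1$ and $r=0$, and \eqref{eq:balance} at $i$ gives $a=d_i-1$ and $r_i=0$. The second arrow goes from some site $l$ to $i$, and $d_l=e_l+\ain(l)$ with both summands at most $1$. Hence $l=j$, $d_j=2$, and the first arrow ends at $j$. The term is a multiple of $b_{ij}b_{ji}$, and Lemma~\ref{lem:pair} gives its coefficient.
\end{proof}

\begin{prop}\label{prop:monomial}
Suppose $p_l(y)=y^{d_l}$ for all $l$. Let $u\neq v$ be sites with $d_u\geq3$. Then for every site $j$,
\[
\tau(y_j\,y_u^{d_u-2}y_v^{d_v-1})=\begin{cases}\left(1-\frac1{d_ud_v}\right)b_{uv}b_{vu}&\text{if }j=u,\\0&\text{otherwise.}\end{cases}
\]
\end{prop}

\begin{proof}
Only terms with all $r_l=0$ contribute. Since $e_u$ and $e_v$ are positive, \eqref{eq:balance} shows that both $u$ and $v$ emit an arrow. The left side of \eqref{eq:total} is $(d_u-1)+(d_v-1)$, so there are no other arrows. By \eqref{eq:balance}, no site other than $u$ and $v$ receives an arrow. The two arrows are therefore $u\to v$ and $v\to u$. It follows that $e_u=d_u-1$, that is, $j=u$. Lemma~\ref{lem:pair} gives the coefficient.
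\end{proof}

\begin{lem}\label{lem:triple}
In the system \eqref{eq:cyclic}, suppose that $N\geq4$ and that all $d_l=2$. Then $\tau(y_iy_jy_k)=0$ for any three distinct sites $i,j,k$.
\end{lem}

\begin{proof}
All the $r_l$ are even, so by \eqref{eq:balance} each of the three sites receives an arrow. By \eqref{eq:total} there are exactly three arrows and all $r_l=0$. Each of the three sites then emits one arrow, so the arrows form a triangle. But only neighbouring sites are coupled, and a cycle of length $N\geq4$ contains no triangle.
\end{proof}

The last formula says that distant sites are independent. It is used only for Theorem~\ref{thm:count}. We say that a polynomial is \emph{small} if its degree in each $y_l$ is at most $d_l+1$.

\begin{prop}\label{prop:local}
Consider the system \eqref{eq:cyclic}, and choose two disjoint runs of eight consecutive sites. Let $\varphi'$ and $\varphi''$ be small polynomials, where $\varphi'$ involves only sites in one of the two remaining arcs and $\varphi''$ only sites in the other. Then $\tau(\varphi'\varphi'')=\tau(\varphi')\tau(\varphi'')$.
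\end{prop}

\begin{proof}
We keep the couplings between neighbours as indeterminates and set the others equal to zero. Let $y^e$ be a small monomial, and let $g$ be a site such that $e$ vanishes at all sites within distance $3$ of $g$. We claim that $\aout(g)=0$ in every term of $\tau(y^e)$.

For $1\leq t\leq N-1$ put
\[
\rho_{g+t}=\frac1{d_{g+1}\cdots d_{g+t}},\qquad\rho'_{g-t}=\frac1{d_{g-1}\cdots d_{g-t}} .
\]
Let $\lambda_l=\rho_l+\rho'_l$ for $l\neq g$, and let $\lambda_g=1$. Then $\lambda_l\leq1$ for all $l$, and $\lambda_{l\pm1}\leq d_l\lambda_l$ for $l\neq g$. Multiplying \eqref{eq:balance} by $\lambda_l$ and summing gives
\[
\sum_l\lambda_le_l=\sum_{\text{arrows }l\to l'}(d_l\lambda_l-\lambda_{l'})+\sum_l\lambda_lr_l\ \geq\ \aout(g).
\]
On the other hand $e_l\leq\frac32d_l$, so $\rho_{g+t}e_{g+t}\leq\frac32\cdot2^{1-t}$, and likewise for $\rho'$. The left side is thus at most $3\sum_{t\geq4}2^{1-t}=\frac34$. This proves the claim.

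By linearity we may assume that $\varphi'$ and $\varphi''$ are monomials. The claim applies to the two middle sites of each run. So the couplings between these middle sites do not occur in $\tau(\varphi'\varphi'')$, $\tau(\varphi')$ or $\tau(\varphi'')$, and we may set them equal to zero. The system then splits into two independent systems, $A$ becomes a tensor product, and the normalized trace is multiplicative.
\end{proof}

\section{Existence results}

\begin{prop}\label{prop:general}
Let $f$ be in the normal form \eqref{eq:normal} and let $n\geq2$. Assume that we are in none of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $m=1$, $d=2$ and $n\in\{2,3,4,6\}$;
\item $n=2$ and $f=(y,\,y^d+x)$ with $d\geq3$;
\item $n=2$ and $f=h\circ h$ with $h=(y,\,y^2-\delta x)$.
\end{enumerate}
Then there are a site $i$, a primitive $n$-th root of unity $\zeta$ and a monomial $\psi$ such that $\tau(w_{i,\zeta}\psi)\neq0$. In particular $\Per_n(f)$ is nonempty.

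Moreover, there is a site $u$ such that $\tau(y_u\psi)\neq0$, and such that $y_u\psi$ involves at most two consecutive sites and has degree at most $d_l$ in each $y_l$.
\end{prop}

\begin{proof} \quad
\begin{description}[leftmargin=0cm]
\item[Case 1] \emph{$f$ is a single quadratic H\'enon map.} Write $p(y)=y^2+c$. For every $n\geq3$, Proposition~\ref{prop:low} and \eqref{eq:mutual} give
\begin{equation}\label{eq:second}
\tau(y_j^2)=-c,\qquad\tau(y_jy_{j+1})=\tfrac34\delta,\qquad\tau(y_jy_k)=0\ \text{ for }k\neq j,\ j\pm1 .
\end{equation}
Hence
\begin{equation}\label{eq:quad}
\tau(w_{0,\zeta}\,y_0)=-c+\tfrac34\delta(\zeta+\zeta^{-1}).
\end{equation}
If $n=5$ or $n\geq7$, there are at least four primitive $n$-th roots of unity, so $\zeta+\zeta^{-1}$ takes at least two values. Since $\delta\neq0$, the trace \eqref{eq:quad} is nonzero for some $\zeta$. We take $\psi=y_0$ and $u=1$.
\end{description}

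In the remaining cases, either $m\geq2$, or $m=1$ and $d\geq3$.

\begin{description}[leftmargin=0cm]
\item[Case 2] \emph{Some $p_i$ is not a monomial.} Since $s_1(p_i)=0$, Newton's identities give an integer $a$ with $1\leq a\leq d_i-1$ and $s_{a+1}(p_i)\neq0$. Let $j\neq i$ be a site with $j\equiv i\pmod m$. If $m=1$, then $d_j\geq3$. If $m\geq2$, then $j$ is not a neighbour of $i$, so $b_{ij}=0$. In both situations $\tau(y_i^ay_j)=0$ by Proposition~\ref{prop:low}. Therefore
\[
\tau(w_{i,\zeta}\,y_i^a)=\tau(y_i^{a+1})=s_{a+1}(p_i)\neq0 .
\]
We take $\psi=y_i^a$ and $u=i$.

\item[Case 3] \emph{All the $p_l$ are monomials and some $d_u\geq3$.} Put $v=u+1$ and $\psi=y_u^{d_u-2}y_v^{d_v-1}$. By Proposition~\ref{prop:monomial},
\[
\tau(w_{u,\zeta}\psi)=\tau(y_u\psi)=\Bigl(1-\frac1{d_ud_v}\Bigr)b_{uv}b_{vu}.
\]
If $N\geq3$, this is nonzero by \eqref{eq:mutual}. If $N=2$, it vanishes only when $\delta=-1$, which is case (b).

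\item[Case 4] \emph{$m\geq2$ and $p_l(y)=y^2$ for all $l$.} We take $\psi=y_1$ and $u=0$. By Proposition~\ref{prop:low}, the only nonzero traces $\tau(y_jy_1)$ are $\tau(y_0y_1)=\frac34\delta_1$ and $\tau(y_2y_1)=\frac34\delta_2$. If $m\geq3$, then $y_2$ does not occur in $w_{0,\zeta}$, and $\tau(w_{0,\zeta}\,y_1)=\frac34\delta_1\neq0$. If $m=2$, then
\[
\tau(w_{0,\zeta}\,y_1)=\tfrac34(\delta_1+\zeta\delta_0).
\]
For $n\geq3$ there are at least two choices of $\zeta$, and one of them gives a nonzero value. For $n=2$ the value is zero only when $\delta_0=\delta_1$, which is case (c). \qedhere
\end{description}
\end{proof}

\begin{rem}
The argument also reproves Baker's theorem. For a monic centered polynomial $p$, take $m=1$ and $\delta=0$ in \eqref{eq:cyclic}. If $p$ is not a monomial, then Case~2 and \eqref{eq:quad} produce a point of period $n$ unless $d=n=2$. A primitive $(d^n-1)$-th root of unity has period $n$ for $y^d$. The case $d=n=2$ is the first computation in the next proof.
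\end{rem}

\begin{prop}\label{prop:quadratic}
Let $f=(y,\,y^2+c-\delta x)$ with $\delta\neq0$.
\begin{enumerate}
\item Period $2$ is missing if and only if $c=-\frac34(1+\delta)^2$.
\item Period $3$ is missing if and only if $c=-\frac34\delta$ and $(\delta+1)(7\delta^2-13\delta+7)=0$.
\item Period $4$ is missing if and only if $c=0$ and $(\delta-1)(5\delta^2+6\delta+5)=0$.
\item Period $6$ is never missing.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\sigma=1+\delta$. By Lemma~\ref{lem:fourier} and \eqref{eq:quad}, the periods $3$, $4$ and $6$ can be missing only if $c=-\frac34\delta$, $c=0$ and $c=\frac34\delta$, respectively. We assume these values of $c$ in the corresponding cases below.

\begin{description}[leftmargin=0cm]
\item[$n=2$] The equations are $y_0^2+c=\sigma y_1$ and $y_1^2+c=\sigma y_0$. For $y_0\neq y_1$ they say that $y_0$ and $y_1$ are the two roots of $Y^2+\sigma Y+\sigma^2+c$. These roots are distinct if and only if $c\neq-\frac34\sigma^2$.

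\item[$n=3$] Let $\omega$ be a primitive cube root of unity and write $y_j=z+\omega^ju+\omega^{2j}v$. Put $\alpha=\omega+\delta\omega^2$ and $\beta=\omega^2+\delta\omega$. The system \eqref{eq:cyclic} becomes
\[
z^2+2uv+c=\sigma z,\qquad v^2=(\alpha-2z)u,\qquad u^2=(\beta-2z)v .
\]
The period is $3$ exactly when $(u,v)\neq(0,0)$. In that case $u$ and $v$ are both nonzero, and $uv=Q(z)$, where
\[
Q(z)=(\alpha-2z)(\beta-2z)=4z^2+2\sigma z+1-\delta+\delta^2 .
\]
The first equation then says that $z$ is a root of
\[
G(z)=z^2+2Q(z)+c-\sigma z=9z^2+3\sigma z+2\delta^2-\tfrac{11}4\delta+2 .
\]
Conversely, let $z$ be a root of $G$ with $Q(z)\neq0$. Choosing $u$ with $u^3=(\beta-2z)Q(z)$ and putting $v=u^2/(\beta-2z)$ gives a solution of period $3$. So period $3$ is missing if and only if every root of $G$ is a root of $Q$.

The discriminant of $G$ is $-9(7\delta^2-13\delta+7)$. If it is zero, the only root of $G$ is $-\sigma/6$, and
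\[
Q(-\sigma/6)=\tfrac19(7\delta^2-13\delta+7)=0 .
\]
If it is nonzero, the condition is $G=\frac94Q$. Comparing linear terms gives $\sigma=0$, and for $\delta=-1$ we do have $G=9z^2+\frac{27}4=\frac94Q$.

\item[$n=4$] Put $s=y_0+y_2$, $u=y_0-y_2$, $t=y_1+y_3$, $v=y_1-y_3$ and $\eta=1-\delta$. Adding and subtracting opposite equations turns \eqref{eq:cyclic} into
\[
su=\eta v,\qquad tv=-\eta u,\qquad s^2+u^2=2\sigma t,\qquad t^2+v^2=2\sigma s .
\]
The period is $4$ exactly when $(u,v)\neq(0,0)$.

Suppose $\delta=1$, so that $\eta=0$ and $\sigma=2$. If $u\neq0$, we find in turn $s=0$, $t=u^2/4\neq0$ and $v=0$, which contradicts the last equation. The same argument excludes $v\neq0$. So period $4$ is missing.

Suppose $\delta\neq1$. A solution of period $4$ has $uv\neq0$, and the first three equations are then equivalent to
\[
s\neq0,\qquad t=-\eta^2/s,\qquad v=su/\eta,\qquad u^2=-(s^3+2\sigma\eta^2)/s .
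\]
After these substitutions, the last equation says that $s^3$ is a root of
\[
H(X)=X^2+4\sigma\eta^2X-\eta^6 .
\]
The roots of $H$ are nonzero. Hence a solution with $u\neq0$ exists unless both roots equal $-2\sigma\eta^2$. This happens exactly when the discriminant of $H$ vanishes, that is, when $4\sigma^2+\eta^2=5\delta^2+6\delta+5=0$.

\item[$n=6$] By Lemma~\ref{lem:triple},
\[
\tau(w_{0,\zeta}\,y_0y_1)=\tau(y_0^2y_1)+\zeta\,\tau(y_0y_1^2).
\]
In $A$ we have $y_0^2=y_1+\delta y_{-1}-c$ and $y_1^2=y_2+\delta y_0-c$. So \eqref{eq:second} gives $\tau(y_0^2y_1)=-c$ and $\tau(y_0y_1^2)=-\delta c$. Thus
\[
\tau(w_{0,\zeta}\,y_0y_1)=-c(1+\zeta\delta).
\]
Since $c=\frac34\delta\neq0$, this is nonzero for at least one of the two primitive sixth roots of unity. Lemma~\ref{lem:fourier} gives a point of period $6$. \qedhere
\end{description}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
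We may assume that $f$ is in normal form. It has a fixed point by the count of Friedland and Milnor recalled in the introduction. For $n\geq2$, Proposition~\ref{prop:general} leaves only the cases (a), (b) and (c).

Case (a) is settled by Proposition~\ref{prop:quadratic} and gives the rows M2A, M3 and M4 of Table~\ref{table:missing}. In case (b) the system \eqref{eq:cyclic} reads $y_0^d=y_1^d=0$, so period $2$ is missing; this is row M2B. In case (c), a point has period $2$ for $h\circ h$ if and only if it has period $4$ for $h$. Proposition~\ref{prop:quadratic} then gives row M2C.
\end{proof}

\begin{cor}\label{cor:one}
A loxodromic polynomial automorphism of $\CC^2$ misses at most one period. If its Jacobian determinant does not have absolute value $1$, then it has points of every period $n\geq3$.
\end{cor}

\begin{proof}
The proof above shows that a normal form which misses a period is itself an entry of the table. An entry belonging to two rows would have to be quadratic. The rows M3 and M4 are disjoint because $\delta\neq0$. An entry of M2A lies in M4 only if $\delta=-1$, and in M3 only if $\delta^2+\delta+1=0$. These values do not occur in the respective rows. Finally, the Jacobian determinant in rows M3 and M4 is $\delta$, and all six values of $\delta$ have absolute value $1$.
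\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Take $w=w_{i,\zeta}$, $\psi$ and $u$ from Proposition~\ref{prop:general}, and subtract the constant $\tau(\psi)$ from $\psi$. Since $\tau(y_j)=0$ for all $j$, we now have
\[
\tau(\psi)=0,\qquad\tau(w\psi)\neq0,\qquad\kappa:=\tau(y_u\psi)\neq0 .
\]
Let $M=\lfloor n/20\rfloor$. We may assume $M\geq2$. Let $S$ be the shift of the sites by $20m$. It preserves the system \eqref{eq:cyclic}, and hence $\tau$. Let $B$ be a block of two consecutive sites containing those involved in $y_u\psi$. The blocks $B,SB,\dots,S^{M-1}B$ are separated by gaps of at least $18$ sites. For subsets $I,J$ of $\{1,\dots,M-1\}$ put
\[
Y_I=\prod_{t\in I}S^ty_u,\qquad\Psi_J=\prod_{t\in J}S^t\psi .
\]
Repeated use of Proposition~\ref{prop:local} shows that $\tau(Y_I\Psi_J)$ equals $\kappa^{\#I}$ if $I=J$, and $0$ otherwise.

Put $\Pi=Y_I\Psi_J$. We claim that $\tau(y_j\psi\Pi)=\tau(y_j\psi)\tau(\Pi)$ for every site $j$. Each of the two gaps next to $B$ contains a run of eight sites that avoids $j$. We apply Proposition~\ref{prop:local} to these two runs; all the polynomials involved are small. If $j$ lies in the arc containing $B$, the claim is immediate. If $j$ lies in the other arc, then
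\[
\tau(y_j\psi\Pi)=\tau(\psi)\tau(y_j\Pi)=0\qquad\text{and}\qquad\tau(y_j\psi)=\tau(\psi)\tau(y_j)=0,
\]
so the claim holds again.

By linearity, $\tau(w\psi Y_I\Psi_J)=\tau(w\psi)\tau(Y_I\Psi_J)$. The matrix with these entries, indexed by $(I,J)$, is diagonal of rank $2^{M-1}$. By \eqref{eq:sum} it is a sum of matrices of rank at most one, with one summand for each solution at which $w\neq0$. There are therefore at least $2^{M-1}$ such solutions, and they all have period $n$ by Lemma~\ref{lem:fourier}.
\end{proof}

\section{Table of exceptional maps}

\begin{table}[ht]
\caption{Loxodromic automorphisms of $\CC^2$ with a missing period, up to conjugacy}\label{table:missing}
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|c|}\hline
ID&$n$&$f(x,y)$&Condition\\ \hline\hline
M2A&$2$&$(y,\ y^2-\frac34(1+\delta)^2-\delta x)$&$\delta\neq0$\\ \hline
M2B&$2$&$(y,\ y^d+x)$&$d\geq3$\\ \hline
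M2C&$2$&$h\circ h$&$h$ in row M4\\ \hline
M3&$3$&$(y,\ y^2-\frac34\delta-\delta x)$&$\delta=-1$ or $7\delta^2-13\delta+7=0$\\ \hline
M4&$4$&$(y,\ y^2-\delta x)$&$\delta=1$ or $5\delta^2+6\delta+5=0$\\ \hline
\end{tabular}
\end{table}

\end{document}
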